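\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lfp}{lfp}
\DeclareMathOperator{\gfp}{gfp}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Tropical refutations and cyclic circuits]{Tropical refutations, cyclic circuits, and mean-payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exponential lower bound for static tropical refutations of
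the clique-colouring formulas. The bound counts terms. It holds for
arbitrary real exponents and coefficients, even when the refutation may
use arbitrary tropical powers of the axioms. We show that refutations
of this kind capture branch-and-bound with general disjunctions, up to
a quasipolynomial factor in the number of terms. The main tool is an
extension of Pudl\'ak's lower bound for monotone real circuits to
circuits with cycles. It also applies to stochastic mean-payoff games
with arbitrary real payoffs.
\end{abstract}

\maketitle

\section{Introduction}

The tropical Nullstellensatz of Grigoriev and Podolskii \cite{GrP18}
certifies that a system of min-plus polynomial equations has no
solution. The certificate is a tropical linear combination of the
equations in which one side is visibly larger than the other.
Alekseev, Grigoriev, and Hirsch \cite{AGH25} turned these certificates
into a proof system for Boolean formulas. Their \emph{static} system
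simulates dag-like resolution and has short proofs of the pigeonhole
principle. They proved a lower bound for it on a simplified Binary
Value Principle, which is not a formula in conjunctive normal form
(CNF). This left the problem of proving superpolynomial lower bounds
for tropical refutations of CNFs.

In this paper we solve this problem for static refutations, with no
restriction on the numbers that occur in them. We strengthen the system
of \cite{AGH25} in two ways. The axioms may be raised to arbitrary
tropical powers, and the two sides of the certificate are compared as
functions instead of coefficient by coefficient. The definitions are
in Section~\ref{s:refutations}.

The hard formula $\CC_{n,k,c}$ states that a graph on $n$ vertices has
both a clique of size $k$ and a proper colouring with $c$ colours.
Logarithms are in base two, and we always assume
\begin{equation}\label{eq:parameters}
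4 \le c<k<n \qquad\text{and}\qquad 4k\sqrt{c}\,\log n \le n .
\end{equation}
For large $n$ the \emph{standard parameters}
$k=\lfloor (n/(4\log n))^{2/3}\rfloor$ and $c=k-1$ satisfy these
conditions.

\begin{theorem}\label{t:main}
For the standard parameters, every static tropical refutation of
$\CC_{n,k,c}$ from powers of its axioms has
$2^{\Omega((n/\log n)^{1/3})}$ terms.
\end{theorem}

We prove a more general statement, Theorem~\ref{t:general}. There the
refutation may use any inequality that has few terms on its smaller
side and follows from a single clause on Boolean points.

Powers make the static system strong. A \emph{stabbing planes}
refutation \cite{BFI18} is a branch-and-bound tree that may branch on
any integer linear inequality. Such trees polynomially simulate cutting
planes \cite{BFI18}. In Section~\ref{s:stabbing} we prove the following.

\begin{theorem}\label{t:simulation}
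Suppose that a CNF in $N\ge2$ variables has a stabbing planes
refutation with $m$ leaves and arbitrary coefficients. Then it has a
static tropical refutation from powers of its axioms with
$m\,N^{O(\log N)}$ terms.
\end{theorem}

Theorem~\ref{t:main} thus implies exponential lower bounds for cutting
planes and for stabbing planes. Such bounds were first proved by
Pudl\'ak \cite{Pud97} and by Gl\"aser and Pfetsch \cite{GlP23},
respectively. Both proofs turn a refutation into a monotone real
circuit, by induction along the refutation. A static tropical
refutation has no order to induct on, and the circuit that it yields
has cycles. With large exponents these cycles may have to be traversed
exponentially often before the values settle.

Our main technical result is a lower bound for such circuits. For a
$k$-set $Q\subset[n]$ let $K_Q$ be the graph on $[n]$ whose edges are
the pairs in $Q$. For a colouring $\chi\colon[n]\to[c]$ let $G_\chi$ be
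the graph whose edges are the pairs with different colours. On each
input graph $G$, a cyclic monotone real circuit has a least fixed point
$\lfp(G)$ and a greatest fixed point $\gfp(G)$; see
Section~\ref{s:circuits}.

\begin{theorem}\label{t:circuits}
Consider a cyclic monotone real circuit of fan-in $q\le\sqrt c/2$.
Suppose that it has a gate $o$ with
\[
\lfp(K_Q)_o>\gfp(G_\chi)_o
\]
for all $k$-sets $Q$ and all $c$-colourings $\chi$. Then it has at
least $2^{\lfloor\sqrt c/q\rfloor}$ gates.
\end{theorem}

For circuits without cycles the two fixed points agree, and we recover
the bound of Pudl\'ak \cite{Pud97}; see also Haken and Cook
\cite{HC99}. Our proof uses the approximation method of Razborov
\cite{Raz85}, with the closure operator of Alon and Boppana \cite{AB87}
and real-valued approximators as in \cite{Pud97}. The new step is to
choose the approximators of all gates simultaneously, as a fixed point.
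Each gate then contributes to the error only once, however long the
circuit takes to converge. In Section~\ref{s:games} we deduce lower
bounds for stochastic games and for local search with real potentials.

Lower bounds for cyclic monotone \emph{Boolean} circuits follow from
the fusion method \cite{Kar93,CO25}. Hirsch and Sluch \cite{HS26} relate
the tropical proof systems to a dag-like system of linear inequalities
with unary coefficients. We claim no priority for the special case of
Theorem~\ref{t:main} in which there are no powers and the comparison is
coefficient-wise. Only small numbers matter in that case, and the
difficulty described above does not arise. Our results do not cover the
\emph{dynamic} system of \cite{AGH25}. It was recently shown to be
equivalent to resolution over cutting planes \cite{Eli26}, and lower
bounds for it on CNFs remain open.

\section{Cyclic monotone circuits}\label{s:circuits}

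This section contains the proof of Theorem~\ref{t:circuits}. We first
define the circuits, and then study the closure operator used to
approximate their gates.

We use Tarski's theorem \cite{Tar55} in the following form. An
order-preserving map $T$ from a complete lattice to itself has a least
and a greatest fixed point. The least one lies below every $z$ with
$T(z)\le z$, and the greatest one lies above every $z$ with
$z\le T(z)$.

\begin{definition}\label{d:circuit}
Let $\Lambda$ be a nonempty closed subset of $[-\infty,\infty]$. A
\emph{cyclic monotone real circuit} of fan-in $q$ consists of a finite
set $V$ of gates, each with a nondecreasing $\Lambda$-valued function
of at most $q$ arguments. Each argument is either a gate, with values
in $\Lambda$, or a pair of vertices in $[n]$, with values in $\{0,1\}$.

A graph $G$ on $[n]$ gives the value $1$ to its edges and $0$ to the
other pairs. Applying all the gate functions at once then defines a map
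\[
T_G\colon\Lambda^V\to\Lambda^V .
\]
The vector $T_G(z)$ is nondecreasing in both $G$ and $z$. We write
$\lfp(G)$ and $\gfp(G)$ for the least and greatest fixed points of
$T_G$.
\end{definition}

Theorem~\ref{t:circuits} applies in particular to circuits that have a
unique fixed point on each input. It becomes false if the least fixed
point is used on both sides.

\begin{example}
Let $C_1\wedge\dots\wedge C_M$ be any monotone CNF in variables
$x_1,\dots,x_N$, and let $\Lambda=\{0,\dots,M\}$. Arrange $N$ gates in
a cycle. Gate $i$ reads $x_i$ and the value $t$ of the previous gate.
It returns $t+1$ if $t<M$, $x_i=1$, and $x_i$ occurs in $C_{t+1}$.
Otherwise it returns $t$. These functions are nondecreasing, and the
least fixed point is $(M,\dots,M)$ exactly when the CNF is satisfied.
Least fixed points therefore compute every monotone function with $N$
gates.
\end{example}

For the rest of the section set
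\[
\ell:=\lfloor\sqrt c\rfloor,\qquad r:=\lfloor 2\ell\log n\rfloor,
\qquad \cS:=\{A\subset[n]:|A|\le\ell\}.
\]
By \eqref{eq:parameters} we have $rk/n\le 1/2$. We write $K_A$ for the
graph whose edges are the pairs in $A$.

\begin{definition}
A \emph{profile} is a function $f\colon\cS\to\Lambda$. Its value on a
graph $G$ is
\[
f[G]:=\max\{f(A):A\in\cS,\ K_A\subset G\}.
\]
Sets $A_1,\dots,A_r$, not necessarily distinct, \emph{yield} a set $A$
if $A_i\cap A_j\subset A$ for all $i\ne j$. The profile $f$ is
\emph{closed} if
\begin{equation}\label{eq:closed}
f(A)\ge\min_i f(A_i)
\end{equation}
whenever $A_1,\dots,A_r\in\cS$ yield $A\in\cS$. A set $A\in\cS$ is
\emph{essential} for $f$ if $f(U)<f(A)$ for all $U\subsetneq A$.
\end{definition}

Taking all the $A_i$ equal shows that a closed profile is nondecreasing
under inclusion. The constant profile $\max\Lambda$ is closed, and a
pointwise infimum of closed profiles is closed. Hence there is a
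smallest closed profile $\cl(f)$ above any given profile $f$. The map
$f\mapsto\cl(f)$ is order-preserving.

The next two lemmas are real-valued versions of lemmas in \cite{AB87};
compare \cite{Pud97}. We include proofs because we need bounds that do
not depend on the number of values that a profile takes.

\begin{lemma}\label{l:colourings}
Let $f$ be a profile, and let $\chi\colon[n]\to[c]$ be uniformly
random. Then
\[
\Pr\bigl(\cl(f)[G_\chi]\ne f[G_\chi]\bigr)\le (n+1)^\ell\,2^{-r}.
\]
\end{lemma}

\begin{proof}
We compute the closure in steps, starting from $g=f$. If $g$ is not
closed, choose a violation of \eqref{eq:closed} for which
$t=\min_i g(A_i)$ is as large as possible, and raise $g(A)$ to $t$.
This preserves the inequality $g\le\cl(f)$. A violation with minimum
greater than $t$ after this step would already have been a violation
before it. The successive values of $t$ are therefore nonincreasing,
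and no set is raised twice. We reach $\cl(f)$ after at most
$|\cS|\le(n+1)^\ell$ steps.

Call a set \emph{rainbow} if $\chi$ is injective on it. Thus
$K_A\subset G_\chi$ if and only if $A$ is rainbow. If a step changes
$g[G_\chi]$, then $A$ is rainbow and none of $A_1,\dots,A_r$ is.
Condition on an injective colouring of $A$. The sets $A_i\setminus A$
are pairwise disjoint, so the events that $A_i$ is not rainbow are now
independent. Each has probability at most $\binom{\ell}{2}/c\le1/2$.
A given step thus changes $g[G_\chi]$ with probability at most
$2^{-r}$.
\end{proof}

\begin{lemma}\label{l:essential}
A closed profile has at most $r^j$ essential sets of size at most $j$.
\end{lemma}

\begin{proof}
For $s\ge1$, call a sequence $A_1,\dots,A_m$ of distinct sets
\emph{$s$-free} if there is no index $t$, set $U\subsetneq A_t$, and
choice of indices $t_1,\dots,t_s\le t$, with repetitions allowed, such
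that $A_{t_a}\cap A_{t_b}\subset U$ for all $a\ne b$.

List the essential sets of size at most $j$ of a closed profile $f$ in
order of nonincreasing value. This sequence is $r$-free, as otherwise
\eqref{eq:closed} would give $f(U)\ge f(A_t)$. It is thus enough to
show that an $s$-free sequence of sets of size at most $j$ has length
at most $s^j$.

We use induction on $s$. A $1$-free sequence contains no nonempty set,
so its length is at most one. Let $s>1$ and put $D:=A_1$. For
$C\subset D$ consider the sequence of the sets $A_t\setminus C$ with
$A_t\cap D=C$. It is $(s-1)$-free. Indeed, a violation with a set $U$
would give a violation for the original sequence, with the set
$U\cup C$ and the additional index $t_s=1$. By induction,
\[
m\le\sum_{C\subset D}(s-1)^{j-|C|}=(s-1)^{j-|D|}s^{|D|}\le s^j .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circuits}]
Put $w:=\lfloor\sqrt c/q\rfloor$, so that $w\ge2$ and $qw\le\ell$.
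Suppose that $|V|<2^w$.

The tuples $f=(f_v)_{v\in V}$ of profiles form a complete lattice. For
such a tuple we write $f(A)$ and $f[G]$ for the vectors in $\Lambda^V$
with coordinates $f_v(A)$ and $f_v[G]$. Define profiles $h^f_v$ by
\[
h^f_v(A):=T_{K_A}(f(A))_v .
\]
The map $f\mapsto(\cl(h^f_v))_{v\in V}$ is order-preserving. By
Tarski's theorem we may fix a tuple $f$ with
\begin{equation}\label{eq:fixed}
f_v=\cl(h^f_v)\qquad\text{for all }v\in V.
\end{equation}

We first find a $k$-set $Q$ with $\lfp(K_Q)\le f[K_Q]$. A uniformly
random $k$-set contains a given $j$-set with probability at most
$(k/n)^j$. By Lemma~\ref{l:essential}, the probability that it contains
a set of size greater than $w$ that is essential for some $f_v$ is at
most
\[
|V|\sum_{j>w}(rk/n)^j\le|V|\,2^{-w}<1 .
\]
Fix a $k$-set $Q$ that contains no such set. For each gate $u$ choose
an inclusion-minimal set $A_u\in\cS$ with $A_u\subset Q$ and
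$f_u(A_u)$ as large as possible. This set is essential, so
$|A_u|\le w$. Put $z_u:=f_u(A_u)$, and note that $z\le f[K_Q]$.

Let $v$ be a gate. Let $A$ be the union of the sets $A_u$ for the gates
$u$ that $v$ reads, together with the pairs inside $Q$ that $v$ reads.
Then $A\subset Q$ and $|A|\le qw\le\ell$. Since closed profiles are
nondecreasing, $f_u(A)=z_u$ for each gate $u$ that $v$ reads. The
graphs $K_A$ and $K_Q$ agree on the pairs that $v$ reads. Therefore
\[
T_{K_Q}(z)_v=h^f_v(A)\le f_v(A)\le z_v .
\]
This holds for all $v$, so $\lfp(K_Q)\le z$. In particular,
\begin{equation}\label{eq:positive}
\lfp(K_Q)_o\le f_o(A_o).
\end{equation}

We now choose the colouring. By \eqref{eq:fixed} and
Lemma~\ref{l:colourings}, the probability that
$f_v[G_\chi]\ne h^f_v[G_\chi]$ for some $v$ is at most
\[
|V|\,(n+1)^\ell\,2^{-r}<2\Bigl(\frac{2n+2}{n^2}\Bigr)^{\ell}\le\frac12 .
\]
The set $A_o$ is rainbow with probability at least $1/2$. We can thus
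fix $\chi$ such that $A_o$ is rainbow and $f_v[G_\chi]=h^f_v[G_\chi]$
for all $v$. For each $v$ there is then a rainbow set $A\in\cS$ with
\[
f_v[G_\chi]=T_{K_A}(f(A))_v\le T_{G_\chi}(f[G_\chi])_v ,
\]
where we used $K_A\subset G_\chi$ and $f(A)\le f[G_\chi]$. It follows
that $f[G_\chi]\le\gfp(G_\chi)$. Together with \eqref{eq:positive} this
gives
\[
\lfp(K_Q)_o\le f_o(A_o)\le f_o[G_\chi]\le\gfp(G_\chi)_o ,
\]
which contradicts the hypothesis.
\end{proof}

\section{Games and local search}\label{s:games}

We give two applications of Theorem~\ref{t:circuits}. Only the second
is needed for Theorem~\ref{t:main}.

A \emph{turn-based stochastic game} is a finite directed graph whose
arcs, called moves, carry real payoffs. Every state has an outgoing
move, and belongs to Max, to Min, or to chance. At a chance state the
moves have positive probabilities. The \emph{value} of the game is the
expected long-run average payoff from a fixed initial state under
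optimal play.

To give the game an input, label some of Max's moves by pairs in $[n]$,
leaving at least one unlabelled move at each state. On the input $G$, a
labelled move is available only if its label is an edge of $G$.

\begin{corollary}\label{c:games}
Let $c\ge36$. Suppose that the value of such a game on every $K_Q$ is
larger than its value on every $G_\chi$. Then the game has at least
$2^{\lfloor\sqrt c/3\rfloor}$ moves.
\end{corollary}

\begin{proof}
Let the payoffs lie in $\Lambda=[-W,W]$, and let $0<\gamma<1$. The
$\gamma$-discounted values $z_s\in\Lambda$ of the states are the unique
solution of the following equations \cite{Sha53}. The number $z_s$ is
the maximum, minimum, or average, according to the owner of $s$, of
$(1-\gamma)a+\gamma z_{s'}$ over the available moves $s\to s'$, where
$a$ is the payoff of the move. As $\gamma\to1$ these values converge to
the mean-payoff values \cite{LL69}. There are finitely many inputs, so
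we may fix $\gamma$ for which the hypothesis holds for the discounted
value.

Order the moves at each state, starting with an unlabelled one. To the
$j$th move at $s$ assign a gate that computes the maximum, minimum, or
conditional average over the available moves among the first $j$. This
gate reads at most three arguments: the previous gate at $s$, the last
gate at the target of the move, and the label. The resulting circuit
has a unique fixed point on every input, so Theorem~\ref{t:circuits}
applies with $q=3$.
\end{proof}

Since $c<k$, every $k$-set $Q$ contains a pair that is monochromatic
under $\chi$. We call such a pair a \emph{conflict} of $(Q,\chi)$. The
next result says that finding a conflict cannot be reduced to finding
a local minimum of a sum of two real potentials on a small graph.

\begin{proposition}\label{p:localsearch}
Let $q+1\le\sqrt c/2$, and let $V$ be a nonempty finite set. Suppose
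that for each $v\in V$ we are given a nonempty set $\Gamma(v)\subset V$
of size at most $q$, a pair $e_v\subset[n]$, and real-valued functions
$\alpha_v(Q)$ and $\beta_v(\chi)$. Suppose also that
\begin{equation}\label{eq:descent}
\min_{u\in\Gamma(v)}\bigl(\alpha_u(Q)+\beta_u(\chi)\bigr)
<\alpha_v(Q)+\beta_v(\chi)
\end{equation}
whenever $e_v$ is not a conflict of $(Q,\chi)$. Then
$|V|\ge2^{\lfloor\sqrt c/(q+1)\rfloor}$.
\end{proposition}

The passage from local search to circuits goes back to Razborov
\cite{Raz95}, and the gates below resemble those that Hrube\v s and
Pudl\'ak \cite{HP18} extract from acyclic protocols. The comparison
argument is familiar from the correspondence between tropical linear
inequalities and mean-payoff games \cite{AGG12}.

\begin{proof}[Proof of Proposition~\ref{p:localsearch}]
Choose $\delta>0$ such that the finitely many inequalities
\eqref{eq:descent} hold with a gap of at least $2\delta$. Choose $B>0$
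that bounds all the numbers $|\alpha_v(Q)|$ and $|\beta_v(\chi)|$. For
a graph $G$ and $z\in\R^V$ put
\[
S_G(z)_v:=\delta+\max_{Q}\ \min_{u\in\Gamma(v)}
\bigl(z_u+\alpha_u(Q)-\alpha_v(Q)\bigr).
\]
Here $Q$ ranges over all $k$-sets if $e_v\in G$, and over the $k$-sets
that do not contain $e_v$ otherwise. This coordinate of $S_G(z)$ is a
nondecreasing function of $e_v$ and of the $z_u$ with $u\in\Gamma(v)$.
We also have $S_G(z+t)=S_G(z)+t$ for $t\in\R$, where $t$ is added to
every coordinate.

When $G=K_Q$, the set $Q$ itself occurs in the maximum. When
$G=G_\chi$, the pair $e_v$ is not a conflict of $(Q,\chi)$ for any $Q$
in the maximum. Hence
\begin{equation}\label{eq:drift}
S_{K_Q}(-\alpha(Q))\ge-\alpha(Q)+\delta,\qquad
S_{G_\chi}(\beta(\chi))\le\beta(\chi)-\delta .
\end{equation}

Let $\Lambda=[-3B,3B]$, and obtain $T_G(z)$ from $S_G(z)$ by moving
each coordinate to the nearest point of $\Lambda$. This defines a
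cyclic monotone real circuit of fan-in $q+1$ with set of gates $V$.

Let $z$ be a fixed point of $T_{K_Q}$, and let $v$ attain the minimum
$t$ of $z_v+\alpha_v(Q)$. Then $z\ge t-\alpha(Q)$, so \eqref{eq:drift}
gives $S_{K_Q}(z)_v\ge z_v+\delta$. As $z$ is a fixed point, this
forces $z_v=3B$. Thus $t\ge2B$, and every coordinate of $z$ is at least
$B$.

Similarly, let $z$ be a fixed point of $T_{G_\chi}$, and let $v$ attain
the maximum $t$ of $z_v-\beta_v(\chi)$. Then
$S_{G_\chi}(z)_v\le z_v-\delta$, so $z_v=-3B$ and $t\le-2B$. Every
coordinate of $z$ is then at most $-B$. The result follows from
Theorem~\ref{t:circuits}, with any gate as $o$.
\end{proof}

\section{Static tropical refutations}\label{s:refutations}

We now define static refutations and prove Theorem~\ref{t:main}. The
proof views the terms of a refutation as the potentials of a local
search problem.

Tropical addition $\oplus$ is the minimum, and tropical multiplication
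$\odot$ is ordinary addition. Consider a CNF in Boolean variables
$x_1,\dots,x_N$. Following \cite{AGH25}, we use one real coordinate for
each of the $2N$ literals $x_i,\bar x_i$. A \emph{Boolean point} of
$\R^{2N}$ is one with $x_i\in\{0,1\}$ and $\bar x_i=1-x_i$ for all $i$.
A \emph{term} is an affine function on $\R^{2N}$, that is, a tropical
monomial with real exponents and a real coefficient. A \emph{tropical
polynomial} is a nonempty finite tropical sum of terms.

The \emph{axioms} of the CNF are the inequalities
\[
x_i\oplus\bar x_i\le0,\qquad 0\le x_i,\qquad 0\le\bar x_i,\qquad
x_i\odot\bar x_i\le1,\qquad 1\le x_i\odot\bar x_i,
\]
together with $1\le l_1\odot\dots\odot l_s$ for each clause
$l_1\vee\dots\vee l_s$. For real $\lambda>0$, the $\lambda$th
\emph{power} of an inequality is obtained by multiplying all its terms
by $\lambda$ in the ordinary sense. For instance,
$\min(\lambda x_i,\lambda\bar x_i)\le0$ is a power of an axiom.

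\begin{definition}\label{d:refutation}
Let $\mathcal A$ be a set of inequalities between tropical polynomials.
A \emph{static refutation from $\mathcal A$} is a nonempty finite list
of inequalities $F_j\le G_j$ in $\mathcal A$ and terms $t_j$ such that
\begin{equation}\label{eq:refutation}
\bigoplus_j t_j\odot F_j>\bigoplus_j t_j\odot G_j
\qquad\text{at every point of }\R^{2N}.
\end{equation}
Its \emph{number of terms} is the total number of terms in all the
$F_j$ and $G_j$.
\end{definition}

If such a list exists, then no point satisfies all the inequalities in
$\mathcal A$. The static system of \cite{AGH25}, with truth values $0$
and $1$, uses only the axioms. It also asks that each monomial on the
left of \eqref{eq:refutation} appear on the right with a smaller
coefficient. That condition implies \eqref{eq:refutation}, so our lower
bound applies to their system.

\begin{example}
The CNF $x\wedge\bar x$ has the axioms $1\le x$, $1\le\bar x$, and
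$x\oplus\bar x\le0$. Take the multipliers $-\frac12$, $-\frac12$, and
$0$. Then \eqref{eq:refutation} reads
\[
\min(\tfrac12,x,\bar x)>\min(x-\tfrac12,\bar x-\tfrac12,0),
\]
which holds everywhere.
\end{example}

Call an inequality $F\le G$ \emph{$q$-admissible} if $F$ has at most
$q$ terms and there is a clause of the CNF such that $F\le G$ holds at
all Boolean points satisfying that clause. Every power of an axiom is
$2$-admissible.

The formula $\CC_{n,k,c}$ has variables $p_{i,a}$, $y_{a,j}$, and
$e_{ab}=e_{ba}$, where $i\in[k]$, $j\in[c]$, and $a,b\in[n]$ are
distinct. They describe a clique, a colouring, and a graph. The clauses
are
\begin{gather}
\bigvee_{a}p_{i,a},\qquad \bar p_{i,a}\vee\bar p_{i',a},\qquad
\bar p_{i,a}\vee\bar p_{i',b}\vee e_{ab},\qquad \bigvee_j y_{a,j},
\label{eq:safe}\\
\bar y_{a,j}\vee\bar y_{b,j}\vee\bar e_{ab},\label{eq:unsafe}
\end{gather}
for all choices of indices with $i\ne i'$ and $a\ne b$. The formula has
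$N=O(n^2)$ variables and polynomially many clauses.

\begin{theorem}\label{t:general}
Every static refutation of $\CC_{n,k,c}$ from $q$-admissible
inequalities has at least $2^{\lfloor\sqrt c/(q+1)\rfloor}/(2N)$ terms.
\end{theorem}

We use the Farkas lemma in the following form. Suppose that finitely
many affine functions on $\R^d$ are nowhere all nonnegative. Then some
nonnegative linear combination of at most $d+1$ of them is a negative
constant.

\begin{proof}[Proof of Theorem~\ref{t:general}]
The bound is trivial unless $q+1\le\sqrt c/2$, so we assume this.
Consider a refutation with $m$ terms. Let $V_0$ be the set of terms on
the right of \eqref{eq:refutation}, after expanding the products.

Let $t$ be a term on the left. By \eqref{eq:refutation}, the functions
$L-t$ with $L\in V_0$ are nowhere all nonnegative. The Farkas lemma
gives
\begin{equation}\label{eq:convex}
t=\delta+\theta_1L_1+\dots+\theta_sL_s ,
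\end{equation}
where $\delta>0$, $s\le2N+1$, $L_i\in V_0$, and the $\theta_i$ are
positive with sum one. For $1\le i\le s$ put
\[
M_i:=\frac{\theta_1L_1+\dots+\theta_iL_i}{\theta_1+\dots+\theta_i}
+\frac{(i-1)\delta}{s},
\]
and write $t^*:=M_s$. Then $M_1=L_1$, and at every point we have
\begin{equation}\label{eq:averages}
t^*<t,\qquad \min(M_{i-1},L_i)<M_i\quad\text{for }2\le i\le s .
\end{equation}

Let $V$ consist of $V_0$ and a new element for each of the functions
$M_2,\dots,M_s$, for every term $t$ on the left. Then $|V|\le2Nm$. For
a new element put $\Gamma(M_i):=\{M_{i-1},L_i\}$. For $L\in V_0$ choose
$j$ such that $L$ is a term of $t_j\odot G_j$, and put
\[
\Gamma(L):=\{t^*: t\text{ is a term of }t_j\odot F_j\}.
\]
Let $C_L$ be a clause that shows $F_j\le G_j$ to be admissible. At a
Boolean point satisfying $C_L$ we have
\begin{equation}\label{eq:step}
\min\Gamma(L)<t_j\odot F_j\le t_j\odot G_j\le L .
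\end{equation}

We may assume that $q\ge2$, so that all the sets $\Gamma(v)$ have size
at most $q$. Indeed, a $1$-admissible inequality is a conjunction of
linear inequalities, so it holds on the convex hull of the Boolean
points satisfying some clause. Every clause of $\CC_{n,k,c}$ has at
least two literals, so this hull contains $(\frac12,\dots,\frac12)$.
There is thus no refutation when $q=1$.

A pair $(Q,\chi)$ determines a Boolean point. The variables $p_{i,a}$
list $Q$ in increasing order, the $e_{ab}$ describe $K_Q$, and the
$y_{a,j}$ describe $\chi$. This point satisfies all the clauses
\eqref{eq:safe}. It satisfies a clause \eqref{eq:unsafe} unless
$\{a,b\}$ is a conflict. Each of its coordinates depends only on $Q$ or
only on $\chi$, so the value at this point of an affine function
$v\in V$ has the form $\alpha_v(Q)+\beta_v(\chi)$.

If $v\in V_0$ and $C_v$ has the form \eqref{eq:unsafe}, let $e_v$ be
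the pair $\{a,b\}$. Otherwise let $e_v$ be any pair. By
\eqref{eq:averages} and \eqref{eq:step}, the hypothesis of
Proposition~\ref{p:localsearch} holds. We conclude that
$2Nm\ge|V|\ge2^{\lfloor\sqrt c/(q+1)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:general} with $q=2$. For the standard parameters
we have $\sqrt c=\Theta((n/\log n)^{1/3})$, while $N=O(n^2)$.
\end{proof}

\begin{remark}
A clause $l_1\vee\dots\vee l_s$ can also be written as
$\bar l_1\oplus\dots\oplus\bar l_s\le0$. Theorem~\ref{t:main} holds for
this translation too. With $\sigma_i=l_1+\dots+l_i$, the $s$
inequalities
\[
\bar l_i\oplus\sigma_i\le\sigma_{i-1}\quad(1\le i<s),\qquad
\bar l_s\le\sigma_{s-1}
\]
are $2$-admissible. A use of the clause with multiplier $t$ can be
replaced by these inequalities, the $i$th with multiplier
$t-(i-1)\eta$. By \eqref{eq:convex}, every term on the left of
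\eqref{eq:refutation} exceeds the right side by at least a positive
constant, so \eqref{eq:refutation} is preserved for small $\eta>0$.
Powers are treated in the same way.
\end{remark}

\section{Tropical powers and stabbing planes}\label{s:stabbing}

In this last section we prove Theorem~\ref{t:simulation}. We turn a
branch-and-bound tree into a tropical polynomial whose regions of
linearity are thin, and read off a refutation from that polynomial.

Fix a CNF in $N$ variables. Let $\mathcal H$ be the set of affine
functions $G-F$, where $F\le G$ ranges over the axioms with a single
term on each side. The linear relaxation of the CNF is the polytope
\[
P:=\{x\in\R^{2N}:h(x)\ge0\text{ for all }h\in\mathcal H\}.
\]
We call an affine function \emph{integral} if its coefficients and its
constant term are integers. A stabbing planes refutation is a binary
tree in which each internal node branches into $f\le0$ and $f\ge1$ for
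some integral $f$. For each leaf, no point of $P$ may satisfy all the
inequalities on the path to that leaf.

\begin{definition}
A \emph{slab} is an open set $\{0<f<1\}$ with $f$ integral. It is a
\emph{coordinate slab} if $f$ is one of the variables $x_i$. A
\emph{split inequality} is an inequality
$\min(\lambda f,\mu(1-f))\le0$ with $f$ integral and $\lambda,\mu\ge0$.

A \emph{cut tree} for a polytope $K$ is a binary tree in which each
internal node branches into $g\le0$ and $g\ge0$ for some affine
function $g$. The \emph{cell} of a leaf is the set of points of $K$
that satisfy the inequalities on its path. Cells may be empty.
\end{definition}

Split inequalities hold at all Boolean points, so they are
$2$-admissible.

\begin{lemma}\label{l:regular}
Let $K_1,\dots,K_m$ be the cells of a cut tree for a polytope $K$, and
let $O_i\supset K_i$ be open sets. There are affine functions
$L_1,\dots,L_m$ such that $x\in O_i$ whenever $x\in K$ and
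$L_i(x)=\min_jL_j(x)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $g$ be the
function at the root. Let $I^-$ and $I^+$ be the sets of leaves below
the branches $g\le0$ and $g\ge0$. By induction we have functions $L_i$
with $i\in I^-$ for $K\cap\{g\le0\}$, and with $i\in I^+$ for
$K\cap\{g\ge0\}$.

Let $E^-$ be the set of $x\in K$ for which some $i\in I^-$ satisfies
$L_i(x)=\min_{j\in I^-}L_j(x)$ and $x\notin O_i$. Define $E^+$
similarly. These sets are compact. The function $g$ is positive on
$E^-$ and negative on $E^+$, so $|g|\ge\eta$ on both for some $\eta>0$.

Choose $M$ with $M\eta>|L_i(x)|$ for all $i$ and all $x\in K$. Replace
$L_i$ by $L_i+Mg$ for $i\in I^-$, and by $L_i-Mg$ for $i\in I^+$. This
does not change comparisons within $I^-$ or within $I^+$. On $E^-$ the
new functions indexed by $I^-$ are positive and the others are
negative, so no index in $I^-$ attains the overall minimum there. The
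same holds for $I^+$ on $E^+$, which proves the lemma.
\end{proof}

\begin{proposition}\label{p:treetorefutation}
Suppose that $P$ has a cut tree with $m$ leaves, each of whose cells
lies in a slab. Then there is a static refutation with $O(Nm)$ terms
from powers of the axioms and split inequalities. If all the slabs are
coordinate slabs, then powers of the axioms suffice.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:regular} to the slabs to obtain $L_1,\dots,L_m$. Fix
$i$, and let $\{0<f<1\}$ be the $i$th slab. The functions $L_j-L_i$,
the functions in $\mathcal H$, and $-f$ are nowhere all nonnegative. By
the Farkas lemma there is an identity
\[
\sum_j\theta_j(L_j-L_i)+\sum_{a=1}^s y_ah_a-\lambda f=-\delta
\]
with $\delta>0$, $\theta_j\ge0$, $\lambda\ge0$, $y_a>0$,
$h_a\in\mathcal H$, and $s\le2N+1$. After scaling the identity and then
increasing $\theta_i$, we may assume that $\sum_j\theta_j=1$. Therefore
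\begin{equation}\label{eq:left}
L_i+\lambda f-\sum_{a=1}^s y_ah_a\ge\delta+\min_jL_j
\end{equation}
on all of $\R^{2N}$. The same argument gives an inequality of this form
with $\mu(1-f)$ in place of $\lambda f$, for some $\mu\ge0$.

We include in the refutation the split inequality for $f,\lambda,\mu$
with multiplier $L_i$:
\begin{equation}\label{eq:split}
(L_i+\lambda f)\oplus(L_i+\mu(1-f))\le L_i .
\end{equation}
Put $\eta:=\delta/(s+1)$, $M_0:=L_i+\lambda f$, and
$M_a:=M_{a-1}-y_ah_a-\eta$ for $1\le a\le s$. If $h_a$ comes from the
axiom $F\le G$, then the $y_a$th power of this axiom with multiplier
$M_a-y_aF$ is
\[
M_a\le M_{a-1}-\eta .
\]
We include these $s$ inequalities, and the corresponding ones for
$\mu(1-f)$. We do this for every $i$.

Every term on a left side now exceeds the minimum of the right sides at
every point. For $M_a$ with $a<s$ this holds because $M_a-\eta$ is a
right side. For $M_s$ it follows from \eqref{eq:left}, since each $L_j$
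is a right side. Thus \eqref{eq:refutation} holds, and we have used
$O(N)$ terms for each $i$.

Finally, suppose that $f$ is a variable $x$. Since $\bar x=1-x$ on $P$,
we can run the argument with $\bar x$ in place of $1-f$. Both $x$ and
$\bar x$ belong to $\mathcal H$, so we can increase $\lambda$ or $\mu$
at the cost of one more summand $y_ah_a$. We may thus assume that
$\lambda=\mu>0$. Then \eqref{eq:split} comes from a power of the axiom
$x\oplus\bar x\le0$.
\end{proof}

It remains to cut general slabs into coordinate slabs. Halving the set
of variables is the idea behind the refutations of Tseitin formulas in
\cite{BFI18}. We first halve the binary expansions of the coefficients,
using the fact that the carry between the two halves is small; compare
\cite{BW06}.

\begin{lemma}\label{l:halving}
Let $K\subset P$ be a polytope contained in the slab of an integral
function $f$ of $x_1,\dots,x_N$. Suppose that the coefficients of the
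variables in $f$ have absolute value less than $2^B$, for an integer
$B\ge1$. Then $K$ has a cut tree with at most
\[
(2N+3)^{\lceil\log B\rceil+\lceil\log N\rceil}
\]
leaves, each of whose cells lies in a coordinate slab.
\end{lemma}

\begin{proof}
We may assume that $K$ is nonempty. On $P$ we can write
$f=a_0+\sum_ia_il_i$, where $a_0\in\mathbb Z$,
$l_i\in\{x_i,\bar x_i\}$, and $0\le a_i<2^B$ for $i\ge1$. Since $f$
takes no integer value on $K$, at least one literal occurs. If $B=1$
and only one occurs, then $K$ already lies in a coordinate slab.

In the other cases we write $f=2^bg+u$ with $g$ and $u$ integral. If
$B\ge2$, take $b=\lceil B/2\rceil$ and
$g=\sum_i\lfloor a_i/2^b\rfloor l_i$. The coefficients of the literals
in both $g$ and $u$ then lie in $[0,2^b)$. The values of
$g=(f-u)/2^b$ on $K$ lie in an interval of length at most
$(1+N(2^b-1))/2^b\le N$. If $B=1$, take $b=0$ and let $g$ be the sum of
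half of the literals in $f$, rounded up. Again the values of $g$ lie in
an interval of length at most $N$.

By compactness, $2\theta\le f\le1-2\theta$ on $K$ for some $\theta>0$.
Put $\tau:=\theta/2^b\le1/4$. Cut $K$ along those hyperplanes
$g=a\pm\tau$, with $a\in\mathbb Z$, that meet it. There are at most
$2N+2$ of them, so we get at most $2N+3$ cells. For each cell there is
an integer $a$ such that on this cell
\[
\tau\le g-a\le1-\tau\qquad\text{or}\qquad|g-a|\le\tau .
\]
In the first case the cell lies in the slab of $g-a$. In the second
case it lies in the slab of $u+2^ba=f-2^b(g-a)$.

We now repeat the construction in each cell. After at most
$\lceil\log B\rceil$ rounds the coefficients of the literals are $0$ or
$1$. After at most $\lceil\log N\rceil$ further rounds a single literal
remains.
\end{proof}

We also need a theorem of Dadush and Tiwari \cite[Theorem 1]{DT20}, in
the form stated in \cite[Theorem 1]{GlP23}. If a polytope in $[0,1]^N$
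has a stabbing planes refutation with $m$ leaves, then it has one with
at most $(4N+5)m$ leaves in which all coefficients have absolute value
at most $(10N^2)^{(N+2)^2}$.

\begin{proof}[Proof of Theorem~\ref{t:simulation}]
Consider a stabbing planes refutation with $m$ leaves, and let
$0<\theta<1/2$. Replace each branching into $f\le0$ and $f\ge1$ by two
cuts, at $f=\theta$ and at $f=1-\theta$. The middle part becomes a
leaf, and its cell lies in the slab of $f$. At an original leaf we have
relaxed finitely many inequalities by $\theta$. Since $P$ is compact,
these cells are still empty when $\theta$ is small. We obtain a cut
tree for $P$ with $2m-1$ leaves, each of whose cells lies in a slab.

Now apply this construction to the refutation given by the theorem of
Dadush and Tiwari. The resulting tree has $O(Nm)$ leaves, and
Lemma~\ref{l:halving} applies to each cell with $B=O(N^2\log N)$. This
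gives a cut tree with $m\,N^{O(\log N)}$ leaves whose cells lie in
coordinate slabs. The theorem follows from
Proposition~\ref{p:treetorefutation}.
\end{proof}

\begin{remark}
The first paragraph of this proof and
Proposition~\ref{p:treetorefutation} give a static refutation from
$2$-admissible inequalities with only $O(Nm)$ terms. By
Theorem~\ref{t:general}, every stabbing planes refutation of
$\CC_{n,k,c}$ with the standard parameters has
$2^{\Omega((n/\log n)^{1/3})}$ leaves. The interpolation theorem of
\cite{GlP23} produces an acyclic circuit of quasipolynomial size, which
costs a logarithmic factor in this exponent. Allowing cycles removes
that loss.
\end{remark}

\end{document}
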